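\documentclass[twoside]{article}
\usepackage{a4wide, amsmath, amssymb, mathptmx, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Endomorphisms of Drinfeld half-spaces and Coxeter varieties\\ over a finite field}
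\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all morphisms between Drinfeld half-spaces over a finite field, without assuming that they are dominant or separable. Every non-constant morphism is, in a unique way, a projection onto the half-space of a subquotient followed by a linear isomorphism, a power of the Frobenius morphism and possibly Langer's inseparable Cremona transformation. We also determine all endomorphisms of Deligne--Lusztig varieties of Coxeter type attached to absolutely simple groups over a finite field. In dimension at least two the non-constant ones are finite and radicial, and up to powers of Frobenius they correspond bijectively to automorphisms of the Tits building.
\end{abstract}

\section{Introduction}

Let $k$ be a field with $q=p^e$ elements and let $V$ be a finite dimensional $k$-vector space. Drinfeld's half-space $\Omega(V)$ is obtained by removing from $\PP(V)$ all hyperplanes defined over $k$. We write $\Omega^n=\Omega(k^{n+1})$. Langer proved in \cite[Theorem 1.1]{La} that an endomorphism of $\Omega^n$ which is dominant and separable is a linear automorphism. He also constructed a purely inseparable endomorphism $\psi$ of $\Omega^n$ that is not regular on $\PP^n$ if $n\ge2$. In this paper we remove both assumptions from his theorem, first for half-spaces and then for Coxeter varieties.

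Apart from linear maps and $\psi$, there are two evident sources of morphisms between half-spaces. One is the endomorphism $\Phi$ of $\Omega^n$ that raises the coordinates to the $p$-th power. The other is the projection
$$\rho_{U'/U}:\Omega(V)\to\Omega(U'/U),\qquad \rho_{U'/U}^*(v)=\prod_{u\in U}(v+u),$$
attached to subspaces $U\subset U'\subset V$. The following theorem shows that these maps account for everything.

\begin{theorem}\label{main-1}
Let $K$ be a field containing $k$, let $m\ge1$ and let $f:\Omega(V)_K\to\Omega^m_K$ be a non-constant $K$-morphism. Then
$$f=\psi^{\epsilon}\circ\Phi^a\circ g\circ\rho_{U'/U},$$
where $U\subset U'\subset V$ are subspaces with $\dim U'/U=m+1$, the map $g:\Omega(U'/U)\to\Omega^m$ is induced by a $k$-linear isomorphism, $a\ge0$ and $\epsilon\in\{0,1\}$, with $\epsilon=0$ if $m=1$. These data are uniquely determined by $f$. In particular, $f$ is surjective and defined over $k$.
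\end{theorem}

\begin{corollary}\label{main-2}
For $n\ge2$ the non-constant $K$-endomorphisms of $\Omega^n_K$ form the monoid
$$\PGL_{n+1}(k)\rtimes\langle\,\Phi,\psi\mid \Phi\psi=\psi\Phi,\ \psi^2=\Phi^{e(n-1)}\,\rangle .$$
Those that do not extend to $\PP^n$ are exactly the maps $\psi\circ\Phi^a\circ g$ with $g\in\PGL_{n+1}(k)$ and $a\ge 0$.
\end{corollary}

The half-space $\Omega^n$ is a Deligne--Lusztig variety of $\PGL_{n+1}$ attached to a Coxeter element. More generally, let $G$ be an adjoint absolutely simple group over $k$, split or not, and let $X$ be its Deligne--Lusztig variety attached to any (twisted) Coxeter element. We call $X$ a \emph{Coxeter variety}. Its dimension is the $k$-rank $r$ of $G$. It is defined over the splitting field $k'$ of $G$, and we denote by $\Fr$ its Frobenius endomorphism over $k'$. Let $\cT$ be the Tits building of $G(k)$.

\begin{theorem}\label{main-3}
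Assume that $r\ge2$ and let $K$ be a field containing $k'$.
\begin{enumerate}
\item Every non-constant $K$-endomorphism $f$ of $X_K$ is defined over $k'$, and some iterate of $f$ equals $\Fr^m$ for some $m\ge0$. In particular, $f$ is finite, surjective and radicial.
\item Every such $f$ induces a simplicial automorphism $\theta(f)$ of $\cT$. For each simplicial automorphism $\theta$ of $\cT$ there is an endomorphism $f_\theta$ such that the non-constant endomorphisms inducing $\theta$ are exactly the maps $f_\theta\circ\Fr^m$ with $m\ge0$.
\item For every such $f$ there is $m\ge 0$ such that $f\circ\Fr^m$ is a composition of an isogeny of $G$ and of cyclic shifts.
\end{enumerate}
\end{theorem}

Cyclic shifts are recalled in Subsection \ref{shifts}, and the maps $f_\theta$ are computed in Remark \ref{explicit}. From this point of view $\psi$ is $f_\theta$ for the duality $\theta$ of a projective space. If $r=1$ then $X$ is a curve with a model over $\FF_p$. A non-constant endomorphism is then a power of the $p$-Frobenius followed by a separable endomorphism, so this case is covered by \cite{Mu}. We do not consider the Suzuki and Ree groups.

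\medskip

The proof of Theorem \ref{main-1} is elementary. A morphism is given by a linear space of forms, all of which split into $k$-rational linear factors. We study the position of these factors in the finite projective geometry of $V$.

The proof of Theorem \ref{main-3} rests on a rigidity statement: a non-constant morphism to $X$ is determined by its effect on units modulo constants (Proposition \ref{rigidity}). It follows that a non-constant morphism from a boundary stratum of $X$ to $X$ commutes with Frobenius. But such a stratum has points over a finite field over which $X$ has none, so there are no such morphisms. A non-dominant, non-constant endomorphism would produce one. Dominant endomorphisms are then classified by their action on the tropicalization of $X$, which we identify with the cone over $\cT$.

\subsection*{Relation to other work.}

Automorphisms of $\Omega^n$ were determined by R\'emy, Thuillier and Werner \cite{RTW}. The map $\psi$ also appears in the work of Pink and Schieder \cite{PS}. Kurul and Werner \cite{KW} showed that dominant endomorphisms of $\Omega^n$ are finite and extend to the wonderful compactification, but they did not classify them. Their tropical argument, like the analytic one in \cite{RTW}, is the model for Proposition \ref{theta}.

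The closest earlier result is due to Muller \cite{Mu}. For Coxeter varieties of arbitrary reductive groups he proves that dominant separable endomorphisms are automorphisms, and that automorphisms act faithfully on $\cT$. He computes the automorphism group when the Dynkin diagram has no edge of multiplicity $q$. As in his paper, we use Tits' theorem on automorphisms of $\cT$ and intersections with boundary curves. However, he reaches the boundary through Langer's argument with log pluricanonical forms, which requires dominance and separability. To the best of our knowledge, inseparable and non-dominant endomorphisms have not been classified before, even for $\Omega^2$.

Lemma \ref{pencil} is a finite field version of the multinet condition of Falk and Yuzvinsky \cite{FY} (see also \cite[Proposition 3.1]{PY}). The basic facts on Coxeter varieties are due to Lusztig \cite{Lu}.

\subsection*{Notation}

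It is enough to prove the theorems after extending $K$. So from now on $K$ is algebraically closed and all varieties are regarded over $K$. Frobenius morphisms are $K$-linear. We use the convention $\PP(V)=\Proj\Sym^\bullet V$, so elements of $V$ are linear forms on $\PP(V)$. By \emph{points}, \emph{lines} and \emph{planes} of a $k$-vector space we mean its subspaces of dimension $1$, $2$ and $3$. A non-zero vector and the point that it spans are denoted by the same letter. Valuations are real valued and trivial on $K$.

\section{Preliminaries}

\subsection{The maps $\rho$ and $\psi$}\label{basic}

For a subspace $U\subset V$ the map $v\mapsto e_U(v)=\prod_{u\in U}(v+u)$ is $k$-linear with kernel $U$ (see \cite[Chapter 1]{Go}). So $\rho_{U'/U}$ is well defined. It is also surjective. Indeed, $K$-points of $\Omega(V)$ are $k$-linear injections $V\to K$ up to scalars. After embedding $U$ into $K$, the polynomial $e_U$ defines a $k$-linear surjection $K\to K$ with kernel $U$. Hence an injection $U'/U\to K$ lifts to an injection $U'\to K$, which extends to an injection $V\to K$.

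Let $x_0,\dots,x_m$ be the standard basis of $W=k^{m+1}$. Langer's endomorphism of $\Omega^m=\Omega(W)$ is given by
$$\psi^*(x_i)=(-1)^i\Delta_q(x_0,\dots,\hat x_i,\dots,x_m),\qquad \Delta_q(w_1,\dots,w_m)=\det\big(w_j^{q^{l-1}}\big)_{1\le l,j\le m}.$$
For $0\ne\xi=\sum\xi_ix_i\in W$ let $H_\xi\subset W$ be the hyperplane of all $\sum a_ix_i$ with $\sum a_i\xi_i=0$. By Moore's formula \cite[Corollary 1.3.7]{Go},
\begin{equation}\label{moore}
\psi^*(\xi)\ \hbox{ is a non-zero constant times the product of all points of }H_\xi .
\end{equation}
By \cite[Theorem 1.2]{La} we have $\psi^2=\Phi^{e(m-1)}$, so $\psi$ is bijective on $K$-points. It is also clear that
\begin{equation}\label{relations}
\Phi\psi=\psi\Phi,\qquad \psi g={}^tg^{-1}\psi,\qquad \Phi g=g^{(p)}\Phi\qquad\hbox{for } g\in\PGL_{m+1}(k).
\end{equation}

\subsection{Coxeter varieties}

Let $G$ be as in the introduction, with Frobenius endomorphism $F$ and simply connected cover $\tilde G$. Let $\delta$ be the order of $F$ on the set $S$ of simple roots. Then $k'$ has $q'=q^\delta$ elements and $\Fr=F^\delta$. We number the $F$-orbits in $S$ by $1,\dots,r$ and we choose a root $\alpha_i$ in the $i$-th orbit. Let $s_i$ be the corresponding reflection and let $c=s_1\cdots s_r$. Then $X=X(c)$ is the variety of Borel subgroups $x$ such that $x$ and $Fx$ are in relative position $c$.

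The simplices of $\cT$ correspond to the $F$-stable parabolic subgroups, with the empty simplex corresponding to $G$. A vertex has \emph{type $i$} if the simple roots of its Levi quotient are those outside the $i$-th orbit. An \emph{$i$-panel} $\pi$ is a chamber with its vertex of type $i$ removed. We denote by $[\pi]$ the set of vertices that complete $\pi$ to a chamber. It has at least $3$ elements.

For an $F$-stable subset $J\subset S$ let $c_J$ be the subword of $c$ formed by the $s_i$ with $\alpha_i\in J$. Let $h_J$ be the least positive multiple $m$ of $\delta$ such that $c_JF(c_J)\cdots F^{m-1}(c_J)=1$. The number $h=h_S$ is the (twisted) Coxeter number.

\begin{theorem}[Deligne--Lusztig, Lusztig]\label{lusztig}
\ 
\begin{enumerate}
\item The closure $\bar X$ of $X$ in the flag variety is smooth and irreducible, and $\bar X-X$ is a simple normal crossing divisor. Its components are the divisors $D_Q=\{x\in\bar X: x\subset Q\}$, where $Q$ runs over the vertices of $\cT$. The corresponding locally closed strata $X_\tau$ are indexed by the simplices $\tau$ of $\cT$, and they are irreducible and defined over $k'$. If the Levi quotient of $\tau$ has simple roots $J$, then $X_\tau$ is isomorphic to its Coxeter variety $X_J$ attached to $c_J$.
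\item Every $x\in X$ is opposite to every $F$-stable Borel subgroup. Let $T\subset B$ be an $F$-stable maximal torus and Borel subgroup, let $U^-$ be the unipotent radical of the opposite Borel subgroup, and let $u_i$ parametrize the root subgroup of $-\alpha_i$. Then $u\mapsto uBu^{-1}$ identifies $X$ with the affine variety
$$\{u\in U^-:\ u^{-1}F(u)=u_1(a_1)\cdots u_r(a_r)\ \hbox{ with all }a_i\ne0\}.$$
\item If $\delta$ divides $m$ and $0<m<h$, then $F^m$ has no fixed points on $X$.
\end{enumerate}
\end{theorem}

For (1) see \cite[Section 9]{DL} and \cite[1.17 and Proposition 4.8]{Lu}, or the summary in \cite[1.1]{Mu}. Part (2) is \cite[Corollary 2.5 and Theorem 2.6]{Lu}, and (3) is proved in \cite[Section 6]{Lu}.

We call $J$ \emph{$F$-connected} if $F$ permutes its connected components transitively. Every $X_J$ is the product of the varieties attached to the maximal $F$-connected subsets of $J$.

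\begin{lemma}\label{points}
If $J\subsetneq S$ is $F$-connected, then $h_J<h$ and $F^{h_J}$ has a fixed point on $X_J$.
\end{lemma}

\begin{proof}
In the Levi quotient take an $F$-stable pair $T\subset B$ and use Lang's theorem to find $g$ such that $g^{-1}F(g)$ represents $c_J$. Then $gBg^{-1}$ lies in $X_J$ and it is fixed by $F^{h_J}$.

If $\delta=1$ then $h_J-1$ is the height of the highest root of $J$, so $h_J<h$. The remaining cases are as follows.
\begin{itemize}
\item For ${}^2A_n$ we have $h=2n$ if $n$ is odd and $h=2n+2$ if $n$ is even. Either $J$ has type ${}^2A_{n-2j}$ with $j\geq 1$ and $h_J=h-4j$, or $J$ consists of two copies of $A_l$ with $2l<n$ and $h_J=2l+2$.
\item For ${}^2D_n$ we have $h=2n$. Either $J$ has type ${}^2D_l$ with $l<n$ and $h_J=2l$, or it has type $A_l$ with $l\le n-2$ and $h_J$ divides $2l+2$.
\item For ${}^3D_4$ we have $h=12$ and $h_J=6$. For ${}^2E_6$ we have $h=18$ and $h_J\le10$.\qedhere
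\end{itemize}
\end{proof}

For a Borel subgroup $x$ and $\beta\in S$ let $x_\beta\supset x$ be the maximal parabolic subgroup whose Levi quotient has simple roots $S-\{\beta\}$.

\begin{lemma}\label{injective}
If $x,x'\in X(K)$ and $x_\beta=x'_\beta$ for some $\beta\in S$, then $x=x'$.
\end{lemma}

\begin{proof}
Let $A=\{\beta:x_\beta=x'_\beta\}$. Then $F(A)=\{\beta:(Fx)_\beta=(Fx')_\beta\}$. If $\beta$ is none of the $\alpha_i$, then $(Fx)_\beta=x_\beta$, and likewise for $x'$. So $A$ and $F(A)$ agree outside one element of each orbit. They have equally many elements in each orbit, hence $A=F(A)$.

Assume that $\beta=\alpha_j\in A$ and let $\gamma$ be a neighbour of $\beta$ in the Dynkin diagram. Consider the gallery $x=x^0,x^1,\dots,x^r=Fx$ of type $(s_1,\dots,s_r)$. We have $x^{j-1}_\beta=x_\beta$ and $x^j_\beta=(Fx)_\beta$. Moreover, $x^j_\gamma$ is $x_\gamma$ or $(Fx)_\gamma$, and which of the two depends only on $c$.

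The pair $(x^{j-1}_\beta,x^j_\beta)$ determines $x^j_\gamma$. To see this, write $P(\lambda)$ for the parabolic subgroup of a rational cocharacter $\lambda$, and let $\omega$ be the fundamental coweight of $\beta$. Then $P(\omega)\cap P(s_j\omega)\subset P(\omega+s_j\omega)$, and $\omega+s_j\omega$ is dominant and positive on $\gamma$. So the stabilizer of the pair fixes $x^j_\gamma$.

It follows that $\gamma\in A$. Since $A$ is $F$-stable, it contains all neighbours of all its elements, and so $A=S$.
\end{proof}

\subsection{Isogenies and cyclic shifts}\label{shifts}

In the notation of the last proof, $x\mapsto x^1$ is a bijective $G^F$-equivariant morphism
$$X(s_1s_2\cdots s_r)\to X(s_2\cdots s_rF(s_1)),$$
called a \emph{cyclic shift}. Any Coxeter element can be reached from any other by a sequence of such shifts (see \cite[proof of Theorem 1.6]{DL} and \cite[Section 1]{Lu}).

A $k$-isogeny $\varphi:G\to G$ is bijective on points, since $G$ is adjoint. It induces a bijective morphism $X(c)\to X(\varphi(c))$, where $\varphi(c)$ is again a Coxeter element. Composing it with cyclic shifts we get a bijective endomorphism $f$ of $X$ such that
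\begin{equation}\label{equivariant}
f(gx)=\varphi(g)f(x)\qquad\hbox{for } g\in G^F.
\end{equation}
We call such endomorphisms \emph{standard}.

If $r\geq 2$, then by \cite[Theorem 5.8]{Ti} every automorphism of $\cT$ is induced by an automorphism $\sigma$ of $k$ followed by a $k$-isogeny ${}^\sigma G\to G$. The effect of $\sigma$ is that of a relative Frobenius morphism $G\to{}^\sigma G$. So every automorphism of $\cT$ is induced by a $k$-isogeny $G\to G$.

\section{Morphisms between Drinfeld half-spaces}

Let $W=k^{m+1}$ and let $f:\Omega(V)\to\Omega(W)$ be non-constant. Up to constants, the units on $\Omega(V)$ are the Laurent monomials of degree zero in the points of $V$. So $f$ is given by a $k$-linear map
$$W\to K\otimes_k\Sym^dV,\qquad w\mapsto f_w,$$
with $d>0$, such that the forms $f_w$ have no common factor and each $f_w$ with $w\neq0$ is a non-zero constant times a product of points of $V$. Let $\nu_v(w)$ be the multiplicity of a point $v$ in $f_w$. We have
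\begin{equation}\label{degree}
\sum_v\nu_v(w)=d\qquad\hbox{for every point $w$ of }W.
\end{equation}
For $j\ge1$ the set $\{w: v^j\hbox{ divides }f_w\}$ is a proper subspace of $W$. Let $\cS_v$ be the chain of all non-zero subspaces of this form and let $\cS=\bigcup_v\cS_v$. By (\ref{degree}) the members of $\cS$ cover $W$.

Let $\Lambda$ be a line of $W$. Dividing the forms $f_w$, $w\in\Lambda$, by their greatest common divisor we get forms $g_w$ that are coprime for distinct points of $\Lambda$. We say that $v$ has \emph{$\Lambda$-colour $w$} if $v$ divides $g_w$. Equivalently, $\nu_v$ is not constant on $\Lambda$ and it attains its maximum at $w$.

\begin{lemma}\label{pencil}
Assume that two points of a line $A$ of $V$ have different $\Lambda$-colours. Then each of the $q+1$ colours occurs exactly once on $A$. All points of $A$ have the same multiplicity in the corresponding forms $g_w$.
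\end{lemma}

\begin{proof}
Write $g_w=a_wb_w$, where $a_w$ is the product of the factors that lie in $A$. The order of $g_w$ along the ideal generated by $A$ is $d_w=\deg a_w$. Its initial form is $a_w\otimes\bar b_w\in K\otimes\Sym^\bullet A\otimes\Sym^\bullet (V/A)$.

Suppose that $d_{w_0}>d_w$ for two points of $\Lambda$. Then the forms $g_{w+\lambda w_0}$, $\lambda\in k$, have the same initial form. So the forms $a_{w+\lambda w_0}$ are proportional. As they are coprime, they are constant. Hence only the colour $w_0$ occurs on $A$, a contradiction.

Therefore $d_w$ does not depend on $w$, and it is positive. So all $q+1$ colours occur on the $q+1$ points of $A$, each of them once and with multiplicity $d_w$.
\end{proof}

\begin{lemma}\label{plane}
No plane $\Pi$ of $W$ meets one member of $\cS$ in a point and another one in a line.
\end{lemma}

\begin{proof}
Let us say that $v$ \emph{marks} a point or a line of $\Pi$ if it is the intersection of $\Pi$ with a member of $\cS_v$. On the points of $\Pi$, the function $\nu_v$ is a constant plus a positive combination of the characteristic functions of the point and the line marked by $v$, as far as they exist.

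Suppose that there is a marked point $z$ and a marked line $\ell$. Assume first that every marked point lies on every marked line, and take a point $w\notin\ell$ of $\Pi$. Then $\nu_v(z)\ge\nu_v(w)$ for all $v$, with strict inequality if $v$ marks $z$. This contradicts (\ref{degree}).

So we can assume that $z\notin\ell$. Let $v$ mark $z$ and let $v'$ mark $\ell$. For each line $\Lambda$ of $\Pi$ through $z$, the $\Lambda$-colours of $v$ and $v'$ are $z$ and $\Lambda\cap\ell$. By Lemma \ref{pencil}, each point $v''\neq v$ of the line $vv'$ has a $\Lambda$-colour different from $z$, for every such $\Lambda$. This is possible only if $v''$ marks a line that does not pass through $z$. There are $q\ge2$ such points $v''$. The lines marked by two of them have a common point $w$, and then both points have colour $w$ for $\Lambda=zw$. This contradicts Lemma \ref{pencil}.
\end{proof}

\begin{lemma}\label{dichotomy}
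Either all members of $\cS$ are points or all of them are hyperplanes.
\end{lemma}

\begin{proof}
Let $H\in\cS$ have maximal dimension and assume that $\dim H\ge2$. Let $H'$ be any other member of $\cS$. There is at least one, since $\cS$ covers $W$.

Suppose that $H\cap H'\neq0$ and $H+H'\neq W$. Take $0\ne w_0\in H\cap H'$, $w_1\in H-H'$ and $w_2\notin H+H'$. The plane that they span meets $H$ in a line and $H'$ in a point, contrary to Lemma \ref{plane}. Thus $H\cap H'=0$ or $H+H'=W$. In particular, there is $w'\in H'-H$.

If $H$ contains a line $\Lambda$ with $\Lambda\cap H'=0$, then the plane $\Lambda+kw'$ again contradicts Lemma \ref{plane}. So $H\cap H'$ has codimension $1$ in $H$. It is therefore non-zero, and $H+H'=W$. Hence $H'$ is a hyperplane, and so is $H$.
\end{proof}

\begin{proposition}\label{coprime}
If all members of $\cS$ are points, then $f=\Phi^a\circ g\circ\rho_{U'/U}$ as in Theorem \ref{main-1}, and every linear factor of every $f_w$ has multiplicity $p^a$.
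\end{proposition}

\begin{proof}
For a point $w$ of $W$ let $T_w$ be the set of points of $V$ dividing $f_w$. These sets are non-empty and, by assumption, disjoint. For $w\in\Lambda$, the set $T_w$ consists of the points of $\Lambda$-colour $w$. By Lemma \ref{pencil} all factors have the same multiplicity $\mu$.

Let $\hat T_w$ be the set of non-zero vectors representing the points of $T_w$. Let $U$ be the set of all $u\in V$ such that $\hat T_w+u=\hat T_w$ for every $w$. It is a subspace of $V$. We claim that the line through two distinct points $v_1,v_2\in T_w$ contains a point of $U$.

Take $w'\neq w$ and $v'\in T_{w'}$, and consider colours with respect to $\Lambda=ww'$. By Lemma \ref{pencil} the points $v_1,v_2,v'$ span a plane $E$. Each of the $q$ lines joining $v_2$ to a point of $v_1v'$ other than $v_1$ contains all colours. So every colour other than $w$ occurs at least $q$ times in $E$. In particular $w'$ occurs at least twice, and exchanging the roles of $w$ and $w'$ we see that $w$ also occurs at least $q$ times. Since $E$ has $q(q+1)+1$ points, at most one of them has no colour.

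By Lemma \ref{pencil} the only colour on the line $v_1v_2$ is $w$. If all points of this line had colour $w$, then $v'$ would be the only point of colour $w'$ on each line of $E$ through $v'$, which is impossible. So exactly one point $u$ of $v_1v_2$ lies outside $T_w$, and it is the only point of $E$ without colour. By Lemma \ref{pencil} all points of the line $uv'$ other than $u$ lie in $T_{w'}$. As $u$ does not depend on $v'$, we get $\hat T_{w'}+u=\hat T_{w'}$ for all $w'\ne w$. Applying the same argument to two points of $uv'$ different from $u$, we get this equality also for $w$. This proves the claim.

Thus $\hat T_w=k^*v_w+U$ for some $v_w\notin U$, and for every vector $w\ne0$ we have
$$f_w=c_w\,e_U(v_w)^\mu\qquad\hbox{with } c_w\in K^*.$$
Let $w,w'$ be independent. By Lemma \ref{pencil} we can rescale $v_{w'}$ by an element of $k^*$ and take $v_{w+w'}=v_w+v_{w'}$. Setting $s=e_U(v_w)$ and $t=e_U(v_{w'})$ we get
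$$c_{w+w'}(s+t)^\mu=c_ws^\mu+c_{w'}t^\mu .$$
Since $s/t$ is non-constant, $\mu$ is a power $p^a$ of $p$ and $c_w=c_{w'}$. So all constants $c_w$ lie in one coset of $k^*$. After multiplying all $f_w$ by the same constant, we can write $f_w=e_U(v_w)^{p^a}$ for a unique $v_w\in V/U$. The map $w\mapsto v_w$ is then injective, additive and semilinear. Its image is a subspace $U'/U$ with basis $v_{x_0},\dots,v_{x_m}$. If $g$ is defined by this basis, then $f=\Phi^a\circ g\circ\rho_{U'/U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
By Lemma \ref{dichotomy} and Proposition \ref{coprime} it remains to prove existence when $m\ge2$ and $\cS$ consists of hyperplanes. Then every non-zero $\nu_v$ is $\mu_v$ times the characteristic function of a hyperplane $H_v$. By (\ref{moore}), $\psi\circ f$ is given by the forms $\prod_{w\subset H_\xi}f_w$, up to constants. The multiplicity of $v$ in such a form is $\mu_v$ times the number of points of $H_v\cap H_\xi$. It is the same for all $H_\xi\neq H_v$, and it is larger by $\mu_vq^{m-1}$ for $H_\xi=H_v$. So after cancelling the common factor, Proposition \ref{coprime} applies to $\psi\circ f$. It gives $\psi\circ f=\Phi^b\circ g\circ\rho_{U'/U}$ with $p^b=\mu_vq^{m-1}$. Hence $a=b-e(m-1)\ge0$ and $\Phi^b=\psi^2\circ\Phi^a$. Cancelling the bijective map $\psi$ we get $f=\psi\circ\Phi^a\circ g\circ\rho_{U'/U}$.

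Now we check uniqueness. If $\epsilon=0$, the forms attached to distinct points of $W$ are coprime. If $\epsilon=1$ and $m\ge2$, then by (\ref{moore}) they are not. So $f$ determines $\epsilon$. If $\epsilon=0$, then $p^a$ is the multiplicity of the factors, and $U$ and $U'$ are the intersection and the sum of the spans of the sets $T_w$. The map $g$ is then determined, because $\rho_{U'/U}$ is surjective and $\Phi$ is bijective. If $\epsilon=1$, we apply this to $\psi\circ f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-2}]
For $V=k^{n+1}$ and $m=n$ we must have $U=0$ and $U'=V$. So the first assertion follows from Theorem \ref{main-1} and (\ref{relations}). The maps $\Phi^a\circ g$ extend to $\PP^n$. By (\ref{moore}), the forms defining $\psi\circ\Phi^a\circ g$ have no common factor but they all vanish on $\PP^n(k)$. So this map does not extend.
\end{proof}

\section{Units on Coxeter varieties}

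In the rest of the paper $X$ is a Coxeter variety of dimension $r\ge2$. The group $M=\cO(X)^*/K^*$ embeds into the group of divisors supported on $\bar X-X$. We set $N=\Hom(M,\RR)$. The order of vanishing $\ord_Q$ along $D_Q$ defines $n_Q\in N$, and these vectors span $N$. For a simplex $\tau$ of $\cT$ we set
$$C_\tau=\sum_{Q\in\tau}\RR_{\ge0}\,n_Q,\qquad C_\tau^\circ=\sum_{Q\in\tau}\RR_{>0}\,n_Q,\qquad\Sigma=\bigcup_\tau C_\tau,$$
with $C_\emptyset=C^\circ_\emptyset=\{0\}$.

Let $f:Y\to X$ be a morphism from an integral variety and let $\nu$ be a valuation of $K(Y)$. Then $u\mapsto\nu(f^*u)$ is an element $\xi(f,\nu)\in N$. The map $f$ extends to a map from the spectrum of the valuation ring to $\bar X$. We call the image of the closed point the \emph{centre} of $(f,\nu)$. Writing units in terms of local equations of the boundary, we see that
\begin{equation}\label{centre}
\xi(f,\nu)\in C_\tau^\circ\qquad\hbox{if the centre of $(f,\nu)$ lies in }X_\tau.
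\end{equation}
Monomial valuations show that every point of $\Sigma$ is of the form $\xi(\id,\nu)$. Hence for an endomorphism $f$ of $X$, the linear map $f_*:N\to N$ dual to $f^*:M\to M$ sends $\Sigma$ into $\Sigma$.

\medskip

Let $V_i$ be the simple $\tilde G$-module whose highest weight is the fundamental weight of $\alpha_i$. A Borel subgroup $x$ stabilizes a unique hyperplane of $V_i$, and the stabilizer of this hyperplane is one of the groups $x_\beta$. By Lemma \ref{injective} the resulting morphism $X\to\PP(V_i)$ is injective on $K$-points.

A vertex $P$ of type $i$ stabilizes a unique one-dimensional subspace $Kv_P\subset V_i$. The vectors $v_P$ span $V_i$, because $V_i$ remains simple on restriction to $\tilde G^F$ (see \cite[Theorem 43]{St}). We regard $v_P$ as a section of $\cO_{\PP(V_i)}(1)$ on $\bar X$. By Theorem \ref{lusztig}(2) it has no zeros on $X$. So $v_P/v_{P'}$ is a unit whenever $P$ and $P'$ have the same type.

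\begin{lemma}\label{panel}
Let $\pi$ be an $i$-panel. Fix an apartment containing $\pi$, and let $P_+,P_-$ be the two elements of $[\pi]$ in this apartment.
\begin{enumerate}
\item Let $y=v_{P_-}/v_{P_+}$. Then $y+b$ is a unit for some $b\in K^*$. If the $i$-th orbit consists of $\delta$ pairwise orthogonal roots, then after rescaling $y$ this holds for all $b\in k'$.
\item If a vertex $Q$ of the apartment lies on the wall of $\pi$, then $\ord_Q(v_P)$ is the same for all $P\in[\pi]$.
\item If $Q$ lies strictly on the same side of this wall as $P_+$, then $\ord_Q(v_P)$ is the same for all $P\in[\pi]-\{P_+\}$, and it is strictly larger for $P=P_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The apartment and the chamber $\pi\cup\{P_+\}$ determine an $F$-stable maximal torus and Borel subgroup of $\tilde G$. Let $L$ be the subgroup generated by the root subgroups of $\pm\alpha$, where $\alpha$ runs over the $i$-th orbit. Let $U_+\subset L$ be generated by those of the roots $+\alpha$. Either $L\simeq\SL_2^d$ and $L^F\simeq\SL_2(\FF_{q^d})$, where $d$ is the size of the orbit, or $L\simeq\SL_3$ and $L^F\simeq\mathrm{SU}_3(q)$. The group $L^F$ is transitive on $[\pi]$, and $U_+^F$ is transitive on $[\pi]-\{P_+\}$.

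The $L$-module generated by $v_{P_+}$ is the standard module of one simple factor of $L$, or its dual. Its lowest weight vector is $v_{P_-}$. Let $g$ be a non-trivial element of $U_+^F$; in the unitary case we take it in the subgroup of the highest root of $L$. Then
$$gv_{P_+}=v_{P_+},\qquad gv_{P_-}=v_{P_-}+bv_{P_+}$$
for some $b\ne0$. Since $gv_{P_-}$ is proportional to $v_{gP_-}$, the function $gy=y+b$ is a unit. If $L\simeq\SL_2^\delta$, then after rescaling $b$ takes all values in $k'^*$. This proves (1).

The function $P\mapsto\ord_Q(v_P)$ is invariant under the stabilizer of $Q$ in $\tilde G^F$. In case (2) we have $L\subset Q$, which gives the assertion. In case (3) the group $U_+$ lies in the unipotent radical of $Q$. So the function is constant on $[\pi]-\{P_+\}$. Moreover, $g$ acts trivially on $D_Q$, since it belongs to every Borel subgroup of $Q$. If $y$ were regular at the generic point of $D_Q$, its restriction to $D_Q$ would satisfy $y+b=y$. So $y$ has a pole along $D_Q$.
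\end{proof}

An element $\xi\in N$ defines a function on the vertices of each type, up to an additive constant, by $\xi(P)-\xi(P')=\xi(v_P/v_{P'})$. For $\xi=\sum t_Qn_Q$ we can take $\xi(P)=\sum t_Q\ord_Q(v_P)$.

\begin{lemma}\label{ascent}
Let $\xi\in C_\tau^\circ$ and let $Q\in\tau$ have type $i$. For every vertex $P\neq Q$ of type $i$ there are an $i$-panel $\pi$ with $P\in[\pi]$ and a vertex $P'\in[\pi]$ such that $\xi(P')>\xi(P)$. Consequently, $P$ is joined to $Q$ by a chain of such steps.
\end{lemma}

\begin{proof}
Among the chambers containing $P$ choose one, say $C$, at minimal distance from $\tau$. Choose an apartment containing $C$ and $\tau$. Since $Q\notin C$, the wall of some panel $\pi$ of $C$ strictly separates the interior of $\tau$ from the interior of $C$. The other chamber of the apartment that contains $\pi$ is closer to $\tau$, so it does not contain $P$. Hence $\pi$ is an $i$-panel, and this chamber is $\pi\cup\{P'\}$. All vertices of $\tau$ lie on the wall or on the side of $P'$, and at least one of them is not on the wall. So $\xi(P')>\xi(P)$ by Lemma \ref{panel}. The last assertion follows because there are finitely many vertices.
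\end{proof}

\begin{proposition}\label{fan}
The cones $C_\tau$ form a simplicial fan whose poset of cones is that of $\cT$. The set $\Sigma$ contains no non-zero linear subspace.
\end{proposition}

\begin{proof}
Let $C=\{Q_1,\dots,Q_r\}$ be a chamber. Take $Q_i'\ne Q_i$ in $[C-\{Q_i\}]$. By Lemma \ref{panel} the order of $v_{Q_i}/v_{Q_i'}$ along $D_{Q_j}$ is positive for $j=i$ and zero for $j\ne i$. So the vectors $n_{Q_1},\dots,n_{Q_r}$ are linearly independent.

Let $\xi\in C^\circ_\tau$. If $Q\in\tau$, then by Lemma \ref{ascent} it is the only vertex of its type at which $\xi$ attains its maximum. If a type does not occur in $\tau$, then the maximum on this type is attained more than once. Indeed, the stabilizer of $\tau$ in $\tilde G^F$ preserves $\xi$ and it fixes no vertex outside $\tau$. So $\xi$ determines $\tau$, and the sets $C_\tau^\circ$ are disjoint.

Finally, let $0\ne\xi\in\Sigma$. In an apartment containing a panel $\pi$ and a simplex $\tau$, the simplex lies in a closed half bounded by the wall of $\pi$. So by Lemma \ref{panel}, on each set $[\pi]$ an element of $\Sigma$ is either constant, or it takes its maximum once and its minimum at least twice. By Lemma \ref{ascent}, $\xi$ is non-constant on some $[\pi]$. Therefore $-\xi\notin\Sigma$.
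\end{proof}

\section{Rigidity of morphisms to a Coxeter variety}

\begin{proposition}\label{rigidity}
Let $Y$ be an integral variety and let $f,f':Y\to X$ be morphisms inducing the same map $M\to\cO(Y)^*/K^*$. If $f$ is non-constant, then $f=f'$.
\end{proposition}

\begin{proof}
Since $X$ is affine, some regular function on $X$ has non-constant pull-back by $f$. Let $\nu$ be a valuation of $K(Y)$ that is negative on this pull-back. By (\ref{centre}) we have $\xi=\xi(f,\nu)\in C^\circ_\tau$ for some $\tau\neq\emptyset$. Fix $Q\in\tau$ and let $i$ be its type.

Let $\pi$ be an $i$-panel and let $P,P'\in[\pi]$ satisfy $\xi(P')>\xi(P)$. For $y=v_P/v_{P'}$ we have $\nu(f^*y)\neq0$, so $f^*y$ is non-constant. By Lemma \ref{panel}(1), $y+b$ is a unit for some $b\neq0$. Hence there are constants $t,t'$ such that
$$f'^*y=t\,f^*y,\qquad f'^*y+b=t'(f^*y+b).$$
This forces $t=t'=1$.

By Lemma \ref{ascent} we conclude that $f'^*(v_P/v_Q)=f^*(v_P/v_Q)$ for every vertex $P$ of type $i$. Since the $v_P$ span $V_i$, the maps $f$ and $f'$ have the same composition with $X\to\PP(V_i)$. The last map is injective on $K$-points and $Y$ is reduced, so $f=f'$.
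\end{proof}

\begin{corollary}\label{commutes}
Let $J\subset S$ be $F$-stable. Every non-constant morphism $f:X_J\to X$ commutes with $\Fr$, and it is defined over $k'$.
\end{corollary}

\begin{proof}
By Theorem \ref{lusztig}(1), $X_J$ has a smooth compactification over $k'$ whose boundary components are all defined over $k'$. So $\Fr^*$ multiplies the divisor of each unit by $q'$, both on $X_J$ and on $X$. Hence $f\circ\Fr=\Fr\circ f$ by Proposition \ref{rigidity}. This equality means that $f$ is invariant under the automorphism $a\mapsto a^{q'}$ of $K$, whose fixed field is $k'$.
\end{proof}

\begin{corollary}\label{strata}
If $\tau\ne\emptyset$, then every morphism $X_\tau\to X$ is constant.
\end{corollary}

\begin{proof}
Otherwise, restricting to a factor of $X_\tau$ we get a non-constant morphism $X_J\to X$ for some $F$-connected $J\subsetneq S$. By Corollary \ref{commutes} and Lemma \ref{points}, $F^{h_J}$ has a fixed point on $X$ and $h_J<h$. This contradicts Theorem \ref{lusztig}(3).
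\end{proof}

\begin{proposition}\label{dominant}
Every non-constant endomorphism $f$ of $X$ is dominant.
\end{proposition}

\begin{proof}
Let $Z$ be the closure of $f(X)$ and suppose that $0<\dim Z<r$. Some regular function on $X$ is transcendental over $f^*K(Z)$. Let $\nu$ be a valuation of $K(X)$ that is trivial on $f^*K(Z)$ and negative on this function. Its centre $z\in\bar X$ lies in $X_\tau$ for some $\tau\ne\emptyset$, and the centre of $(f,\nu)$ is the generic point of $Z$.

The vector $\xi(\id,\nu)\in C^\circ_\tau$ is killed by $f_*$. So the convex cone $f_*(C_\tau)\subset\Sigma$ is a linear subspace. By Proposition \ref{fan} it is zero.

Let $\Gamma\subset\bar X\times\bar X$ be the closure of the graph of $f$. Take a closed point $(x,x')\in\Gamma$ with $x\in X_\tau$, and a valuation $\nu'$ of $K(X)=K(\Gamma)$ centred at this point. Then $\xi(f,\nu')\in f_*(C_\tau)=\{0\}$, so $x'\in X$ by (\ref{centre}) and Proposition \ref{fan}. Thus the fibres of the first projection $\Gamma\to\bar X$ over $X_\tau$ are complete and contained in the affine variety $X$. Hence they are finite. By Zariski's main theorem, $f$ extends to a neighbourhood of $X_\tau$ in $\bar X$, and the extension maps $X_\tau$ into $X$. It maps $z$ to the generic point of $Z$, so it is non-constant on $X_\tau$. This contradicts Corollary \ref{strata}.
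\end{proof}

\section{Endomorphisms of Coxeter varieties}

\begin{proposition}\label{theta}
Let $f$ be a dominant endomorphism of $X$. Then $f_*$ is invertible, and there is a unique automorphism $\theta(f)$ of $\cT$ such that $f_*n_Q\in\RR_{>0}\,n_{\theta(f)Q}$ for every vertex $Q$.
\end{proposition}

\begin{proof}
The map $f^*$ is injective on $M$, so $f_*$ is invertible. Valuations extend along the finite field extension $f^*K(X)\subset K(X)$, so $f_*(\Sigma)=\Sigma$.

Consider the open subset of $\Sigma$ consisting of the points near which $\Sigma$ coincides with a linear subspace of $N$. By Proposition \ref{fan} it contains $C^\circ_\tau$ for every chamber $\tau$. It does not meet $C^\circ_\pi$ for a panel $\pi$, because $\pi$ lies in at least three chambers. Being open, it does not meet the closure $C_\pi$ either. So its connected components are the sets $C^\circ_\tau$ for chambers $\tau$. Therefore $f_*$ permutes the maximal cones, and hence also their faces.
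\end{proof}

Clearly, $\theta(f\circ f')=\theta(f)\theta(f')$, $\theta(\Fr)=\id$, and $\theta(g)$ is the usual action of $g$ for $g\in G^F$.

\begin{lemma}\label{scalar}
A linear map $A:N\to N$ for which all the $n_Q$ are eigenvectors is a scalar.
\end{lemma}

\begin{proof}
Let $An_Q=\lambda_Qn_Q$. For an $i$-panel $\pi$ the closure $\bar X_\pi$ of $X_\pi$ is a complete curve. We have $D_P\cdot\bar X_\pi=1$ for $P\in[\pi]$, and $\bar X_\pi$ is disjoint from $D_P$ for $P\notin\pi\cup[\pi]$. For $Q\in\pi$ set $m_Q=-D_Q\cdot\bar X_\pi$. Principal divisors have degree zero on $\bar X_\pi$, so
\begin{equation}\label{balance}
\sum_{P\in[\pi]}n_P=\sum_{Q\in\pi}m_Qn_Q,\qquad\hbox{and hence}\qquad\sum_{P\in[\pi]}\lambda_Pn_P=\sum_{Q\in\pi}m_Q\lambda_Qn_Q.
\end{equation}
Let us evaluate both relations on $y=v_P/v_{P'}$ for distinct $P,P'\in[\pi]$. By Lemma \ref{panel} only the terms of $P$ and $P'$ are non-zero. We get $\ord_P(y)=-\ord_{P'}(y)>0$ and then $\lambda_P=\lambda_{P'}$. The vectors $n_Q$, $Q\in\pi$, are linearly independent, so (\ref{balance}) now gives
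$$m_Q(\lambda_Q-\lambda_P)=0\qquad\hbox{for all $Q\in\pi$ and $P\in[\pi]$.}$$

We claim that $m_Q\neq0$ if the type $j$ of $Q$ is adjacent to $i$ in the Coxeter diagram of $\cT$. Fix $P\in[\pi]$, let $C=\pi\cup\{P\}$ and let $\pi'=C-\{Q\}$. Take $Q'\neq Q$ in $[\pi']$ and set $y'=v_Q/v_{Q'}$. By Lemma \ref{panel}(2), $y'$ has order zero for all vertices of $\pi'$. Let $P'\in[\pi]-\{P\}$. In an apartment containing $C$ and $P'$, the vertex $P'$ is the reflection of $P$ in the wall of $\pi$. This wall is not orthogonal to the wall of $\pi'$. So $P'$ lies strictly on the same side of the wall of $\pi'$ as $C$, and $\ord_{P'}(y')>0$ by Lemma \ref{panel}(3). Evaluating the first relation in (\ref{balance}) on $y'$ we get $m_Q\ord_Q(y')>0$, which proves the claim.

The Coxeter diagram is connected, so $\lambda$ is constant on each chamber. Since $r\ge2$, the complex $\cT$ is connected and $\lambda$ is constant. The $n_Q$ span $N$, so $A$ is a scalar.
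\end{proof}

\begin{proposition}\label{fibres}
Let $f$ and $f'$ be dominant endomorphisms of $X$ with $\theta(f)=\theta(f')$. Then $f'=f\circ\Fr^m$ or $f=f'\circ\Fr^m$ for some $m\ge0$.
\end{proposition}

\begin{proof}
By Lemma \ref{scalar} applied to $f_*^{-1}f'_*$ we have $f'_*=\lambda f_*$ for some $\lambda>0$. Both maps are defined on the lattice $M$, so $\lambda=a/a'$ for coprime positive integers $a,a'$.

Since $r\geq 2$, some orbit in $S$ consists of $\delta$ pairwise orthogonal roots. By Lemma \ref{panel}(1) there is a non-constant function $y$ such that $y+b$ is a unit for all $b\in k'$. For $z=f^*y$ and $z'=f'^*y$ we get constants $t_b\in K^*$ such that
\begin{equation}\label{powers}
(z'+b)^{a'}=t_b\,(z+b)^a\qquad\hbox{for all } b\in k'.
\end{equation}
Choose integers $s,s'$ with $sa'+s'a=1$ and set $w=z^sz'^{s'}$. The case $b=0$ shows that $z=\kappa w^{a'}$ and $z'=\kappa'w^a$ for some $\kappa,\kappa'\in K^*$. The case $b=1$ is then an identity of polynomials in $w$:
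$$(\kappa'w^a+1)^{a'}=t_1(\kappa w^{a'}+1)^a.$$
Counting distinct roots we see that $a$ and $a'$ have the same prime-to-$p$ part. As they are coprime, one of them is $1$ and the other one is a power of $p$.

Exchanging $f$ and $f'$ if necessary, we can assume that $a'=1$. Then (\ref{powers}) reads $t_0z^a+b=t_b(z^a+b^a)$. So $b=t_0b^a$ for all $b\in k'$. It follows that $t_0=1$ and that $a=q'^m$ for some $m\geq 0$. Thus $f'$ and $f\circ\Fr^m$ act on $M$ in the same way, and they are equal by Proposition \ref{rigidity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
Let $f$ be a non-constant endomorphism of $X$. It is defined over $k'$ by Corollary \ref{commutes}, and it is dominant by Proposition \ref{dominant}. The complex $\cT$ is finite, so $\theta(f^n)=\id$ for some $n\ge1$. Applying Proposition \ref{fibres} to $f^n$ and the identity, and comparing degrees, we get $f^n=\Fr^m$ for some $m\ge0$. This proves (1).

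Let $\theta$ be an automorphism of $\cT$. By Subsection \ref{shifts} it is induced by an isogeny $\varphi$, and there is a standard endomorphism $f_0$ satisfying (\ref{equivariant}). Then $\theta(f_0)g=\varphi(g)\theta(f_0)$ on $\cT$ for all $g\in G^F$. A vertex is determined by its stabilizer in $G^F$, so $\theta(f_0)=\theta$. Let $f_\theta$ have minimal degree among the dominant endomorphisms inducing $\theta$. Then (2) follows from Proposition \ref{fibres}.

If $\theta(f)=\theta$, then $f=f_\theta\circ\Fr^l$ and $f_0=f_\theta\circ\Fr^m$ for some $l,m\geq 0$. So $f\circ\Fr^m=f_0\circ\Fr^l$. This proves (3), because $\Fr$ is induced by the isogeny $F^\delta$.
\end{proof}

\begin{remark}\label{explicit}
The map $f_\theta$ can be found from the coordinates $a_1,\dots,a_r$ of Theorem \ref{lusztig}(2). Composing $\theta$ with an element of $G^F$, we can assume that the isogeny $\varphi$ preserves $T$ and $B$. Up to constants, $\varphi$ then permutes the $a_i$ and raises them to the powers of $p$ by which it acts on the root subgroups. The cyclic shift at $s_1$ is $u\mapsto u\,u_1(a_1)$. It replaces $a_1$ by $a_1^q$ and it keeps the other coordinates. So, up to constants and a permutation, a standard endomorphism $f_0$ inducing $\theta$ pulls the coordinates back to $a_1^{p^{n_1}},\dots,a_r^{p^{n_r}}$, with explicit $n_i\ge0$.

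The Lang map is \'etale, so the $a_i$ form a separating transcendence basis of $K(X)$. Hence $f_0^*K(X)\subset K(X)^{q'^m}$ if and only if $p^{n_i}\ge q'^m$ for all $i$. Since $X$ is normal, this inclusion holds if and only if $f_0$ factors through $\Fr^m$. Therefore $f_0=f_\theta\circ\Fr^m$, where $m$ is the largest integer such that $q'^m\le\min_ip^{n_i}$.
\end{remark}

\begin{example}
For $G=\PGL_{n+1}$ and $c=s_1\cdots s_n$, the diagram automorphism sends $c$ to $s_n\cdots s_1$. To return to $c$ we shift each $s_i$ exactly $i-1$ times. The resulting exponents are $1,q,\dots,q^{n-1}$, so we obtain $f_\theta$ itself. It has degree $q^{\binom n2}$, and by Theorem \ref{main-1} it equals $\psi$ up to a linear automorphism.

Now let $G$ have type $B_2$ and let $q=2$. The special isogeny squares the coordinate of the short root, and it is followed by one shift. If $\alpha_1$ is long, the exponents are $(2,2)$ and $f_\theta$ is an automorphism. If $\alpha_1$ is short, they are $(4,1)$ and $f_\theta$ has degree $4$. This agrees with the automorphism groups of these two surfaces found in \cite[Section 6]{Mu}.
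\end{example}

\end{document}
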